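\documentclass[a4paper,reqno]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ep{\varepsilon}
\newcommand\goto{\mathop{\longrightarrow}}
\newcommand\Vi{V_{\mathrm{in}}}
\newcommand\Vo{V_{\mathrm{out}}}

\begin{document}

\title[Schr\"odinger equation with nonlinear dissipation]{Asymptotic completeness and failure of universal decay for the Schr\"odinger equation with nonlinear dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider large solutions of
\[ \partial_t u=i\Delta u+\lambda|u|^\alpha u \]
in $\R^N$, $N\ge1$, with $\Re\lambda<0$ and $0<\alpha<\frac4N$. We prove that every $L^2$ solution tends to zero if $\alpha\le\frac2N$ and scatters if $\alpha>\frac2N$. No weight, smallness or further condition on $\lambda$ is needed. In contrast, we show that the universal $L^\infty$ decay laws known for particular classes of solutions are false in general. For every $N$ and $\alpha$, if the nonlinearity is focusing and the dissipation is weak, there are smooth, localized solutions which carry a self-similar soliton for all time. We also determine the fastest possible decay rate of the mass in this case.
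\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the behavior as $t\to\infty$ of the solutions of
\begin{equation}\label{NLS}
\begin{cases}\partial_tu=i\Delta u+\lambda|u|^\alpha u,\\ u(0,x)=u_0,\end{cases}
\end{equation}
in $\R^N$, $N\ge1$, where $\lambda\in\C$ and
\begin{equation}\label{ass}
\Re\lambda<0,\qquad 0<\alpha<\frac4N .
\end{equation}
The nonlinearity is focusing when $\Im\lambda>0$. Every $u_0\in L^2(\R^N)$ produces a global solution with nonincreasing mass, see Section~\ref{sPrel}. The large-time behavior has mostly been studied for initial values in weighted spaces, such as $\Sigma=H^1(\R^N)\cap L^2(\R^N,|x|^2dx)$.

If $\alpha>\frac2N$, the mass need not tend to zero~\cite{Sato}. Scattering is known for various classes of data in weighted spaces, see e.g.~\cite{CN1,Hos}.

If $\alpha\le\frac2N$, the mass of every solution with $u_0\in\Sigma$ tends to zero at an explicit rate. This goes back to Hayashi, Li and Naumkin~\cite{HLN} under the condition
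\begin{equation}\label{strong}
\frac{\alpha}{2\sqrt{\alpha+1}}|\Im\lambda|\le|\Re\lambda| ,
\end{equation}
and was recently proved for all $\lambda$ by Kita, Miyazaki and Sato~\cite{KMS}.

The known pointwise results for $\alpha\le\frac2N$ say that $u$ follows an ordinary differential equation along the rays $x=ct$. When $\alpha=\frac2N$ and $N\le3$, small solutions decay like $(t\log t)^{-\frac N2}$, see Shimomura~\cite{Shi}. When $N=1$ and~\eqref{strong} holds, Kita and Shimomura~\cite{KS} obtained for all $u_0\in\Sigma$ the decay $(t\log t)^{-\frac12}$ if $\alpha=2$, and $t^{-\frac1\alpha}$ if $\alpha<2$ is close to $2$. Neither smallness nor~\eqref{strong} is needed when $u_0=e^{ib|x|^2/4}v_0$, where $v_0$ is smooth and comparable to $\la x\ra^{-n}=(1+|x|^2)^{-\frac n2}$, and $n,b$ are large. For such data,
\begin{align}
t\log t\,\|u(t)\|_{L^\infty}^\alpha&\goto_{t\to\infty}\frac1{\alpha|\Re\lambda|}&&\text{if }\alpha=\tfrac2N,\label{law1}\\
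t\|u(t)\|_{L^\infty}^\alpha&\goto_{t\to\infty}\frac{2-N\alpha}{2\alpha|\Re\lambda|}&&\text{if }\tfrac2{N+2}<\alpha<\tfrac2N.\label{law2}
\end{align}
The first limit is due to Cazenave and Naumkin~\cite{CN2}. The second is due to Cazenave and Han~\cite{CH} for $\alpha$ close to $\frac2N$, and to Cazenave, Han and Naumkin~\cite{CHN} in the stated range. Both limits are universal, in that they do not depend on $u_0$.

These results leave two questions. What does an arbitrary solution of finite mass do? And do the universal laws hold for all nonzero, smooth and localized data? We answer the first question as follows.

\begin{thm}\label{T1}
Assume~\eqref{ass}. For every $u_0\in L^2(\R^N)$, there exists $u_+\in L^2(\R^N)$ such that the solution $u$ of~\eqref{NLS} satisfies
\begin{equation}\label{scat}
\|u(t)-e^{it\Delta}u_+\|_{L^2}\goto_{t\to\infty}0 .
\end{equation}
If $u_0\in H^1(\R^N)$, then $u_+\in H^1(\R^N)$ and the convergence holds in $H^1(\R^N)$. Moreover:
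\begin{enumerate}[{\rm (i)}]
\item If $\alpha\le\frac2N$, then $u_+=0$.
\item If $\alpha>\frac2N$, then the map $u_0\mapsto u_+$ is continuous on $L^2(\R^N)$, and $u_+\ne0$ for $u_0$ in a dense open subset of $L^2(\R^N)$.
\end{enumerate}
\end{thm}

The answer to the second question is negative, in every dimension and for every power. We set
\begin{equation}\label{exps}
\gamma=\frac1\alpha-\frac N2,\qquad \sigma=\frac1\alpha-\frac N4>0 ,
\end{equation}
so that the limit in~\eqref{law2} is $\gamma/|\Re\lambda|$.

\begin{thm}\label{T2}
Let $N\ge1$ and $0<\alpha<\frac4N$. There exists $\ep_0>0$ such that if
\begin{equation}\label{weak}
0<-\Re\lambda<\ep_0\Im\lambda,
\end{equation}
then the equation in~\eqref{NLS} has a self-similar solution
\begin{equation}\label{defU}
U(t,x)=t^{-\frac1\alpha+i\omega}e^{i\frac{|x|^2}{4t}}W\Bigl(\frac{|x|^2}{4t}\Bigr),\qquad t>0,
\end{equation}
where $\omega>0$ and $W$ is smooth, bounded and nowhere zero, with the following property. Given $b>0$ and integers $n\ge\frac2\alpha$, $J\ge1$, there exist $c,C>0$ and $v_0$ satisfying
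\begin{equation}\label{data}
|v_0(x)|\ge c\la x\ra^{-n},\qquad |D^\beta v_0(x)|\le C\la x\ra^{-n-|\beta|}\quad\text{for }|\beta|\le J,
\end{equation}
such that the solution of~\eqref{NLS} with $u_0=e^{i\frac{b|x|^2}4}v_0$ satisfies
\begin{equation}\label{close}
\sup_{|x|\le ct}\Bigl|u(t,x)-U\Bigl(t+\frac1b,x\Bigr)\Bigr|\le Ct^{-J},\qquad t\ge1,
\end{equation}
and
\begin{equation}\label{limit}
t\|u(t)\|_{L^\infty}^\alpha\goto_{t\to\infty}\|W\|_{L^\infty}^\alpha>\frac{\sigma}{|\Re\lambda|}.
\end{equation}
\end{thm}

The same construction identifies the fastest decay rate of the mass.

\begin{thm}\label{T3}
Assume~\eqref{ass}. There exists $\delta>0$ such that every solution of~\eqref{NLS} satisfies
\begin{equation}\label{lower}
\|u(t)\|_{L^2}\ge\frac12\min\{\|u_0\|_{L^2},\delta t^{-\sigma}\},\qquad t>0.
\end{equation}
If~\eqref{weak} holds, then there exists $u_0\in H^\infty(\R^N)$, with $|u_0|$ comparable to $\la x\ra^{-\frac2\alpha}$, such that $\|u(t)\|_{L^2}=(1+t)^{-\sigma}\|u_0\|_{L^2}$ for all $t\ge0$.
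\end{thm}

\begin{rem}
We add a few comments on these statements.
\begin{enumerate}[{\rm (i)}]
\item Theorem~\ref{T1} uses no weight. For the conservative defocusing equation with $\frac2N<\alpha<\frac4N$, the scattering theorems in $L^2$ and in $H^1$ of~\cite{TY,BGTV} assume $u_0\in\Sigma$. Under~\eqref{strong} the flow of~\eqref{NLS} is a contraction of $L^2$, so that $L^2$ statements extend from $\Sigma$ by density. This argument is not available for general $\lambda$.
\item For $N=1$ and $\alpha=2$, the solutions of Theorem~\ref{T2} decay exactly like $t^{-\frac12}$, with no logarithmic gain. Thus the large-data theorem of~\cite{KS} becomes false if~\eqref{strong} is dropped. The same loss of the logarithm occurs for $\alpha=\frac2N$ in every dimension.
\item For $n$ and $J$ large, \eqref{data} implies the regularity, decay and nonvanishing conditions imposed on $v_0$ in~\cite{CN2,CH,CHN}. Since $\sigma>\gamma$, the limits~\eqref{law1} and~\eqref{law2} fail without the assumption that $b$ is large in terms of $v_0$.
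\item If $\alpha>\frac2N$, the solutions of Theorem~\ref{T2} scatter but do not decay at the free rate $t^{-\frac N2}$. The solution of Theorem~\ref{T3} is nonzero and has $u_+=0$, so that the exceptional set in Theorem~\ref{T1}~(ii) can be larger than $\{0\}$. This solution is a dispersive analogue of the very singular solution of the heat equation with absorption~\cite{BPT}.
\item We do not prove that the solutions of Theorem~\ref{T2} are stable, and we do not determine the best $\ep_0$. Theorem~\ref{T2} says nothing about the case $\Im\lambda\le0$.
\end{enumerate}
\end{rem}

The proof of Theorem~\ref{T1} rests on a comparison of $u$ with its Galilean transforms. After time $T$, the squared $L^2$ distance between them changes by at most a constant times the mass still to be dissipated, whatever the parameters of the transform. This makes the orbit of $e^{-it\Delta}u(t)$ relatively compact. The limit is then identified by Cook's method if $\alpha>\frac2N$, and by an argument in the spirit of~\cite{Barab} if $\alpha\le\frac2N$.

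Formal perturbation theory predicts that a weakly damped soliton decays adiabatically, see~\cite{KM}. To prove Theorem~\ref{T2}, we first realize this motion as an exact self-similar solution bifurcating from the ground state. The matching is inspired by the construction of slightly supercritical blowup profiles in~\cite{BMR}. Here, however, the nonlinearity is not negligible at infinity when $\alpha\le\frac2N$, and we cross the turning point by means of a three-term recurrence. The solution $U$ has infinite mass, so it must be localized. As in~\cite{CN2,CH}, we use nonvanishing solutions and the pseudo-conformal transformation, which we write as
\begin{equation}\label{pc}
u(t,x)=t^{-\frac N2}e^{i\frac{|x|^2}{4t}}v\Bigl(t,\frac xt\Bigr).
\end{equation}
It turns the equation in~\eqref{NLS} into
\begin{equation}\label{NLS1}
\partial_tv=it^{-2}\Delta v+\lambda t^{\alpha\gamma-1}|v|^\alpha v .
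\end{equation}
We build a localized approximate solution of~\eqref{NLS1} of arbitrarily high order and solve backwards from $t=\infty$. This last step follows a method familiar from blowup constructions~\cite{Merle,CHM}.

Section~\ref{sPrel} collects standard facts, and Section~\ref{sEst} contains the estimates valid for all solutions. The self-similar profiles are constructed in Section~\ref{sProf} and localized in Section~\ref{sAs}. The three theorems are proved in Section~\ref{sPf}.

\section{Preliminary}\label{sPrel}

We assume~\eqref{ass} throughout, and we write $p=\alpha+2$, $F(z)=|z|^\alpha z$ and $(f,g)=\int f\overline g$. The following is classical, see~\cite{Caz} and~\cite[Proposition~2.1]{CH}.

\begin{prop}\label{GWP}
Let $q=\frac{4p}{N\alpha}>p$. For $u_0\in L^2$, problem~\eqref{NLS} has a unique solution $u\in C([0,\infty),L^2)\cap L^q_{\rm loc}([0,\infty),L^p)$. On bounded time intervals it depends continuously on $u_0$. If $u_0\in H^1$, then $\nabla u$ belongs to the same space. If $\|u_0\|_{L^2}$ is small, then $\|u\|_{L^p((0,1)\times\R^N)}\le C\|u_0\|_{L^2}$.
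\end{prop}

Suppose that $u_1,u_2\in C(I,L^2)\cap L^p(I\times\R^N)$ satisfy $\partial_tu_j=i\Delta u_j+f_j$, with $f_j\in L^{p'}(I\times\R^N)$. Mollifying in $x$ shows that $(u_1,u_2)$ is absolutely continuous and
\begin{equation}\label{prod}
\frac d{dt}(u_1,u_2)=(f_1,u_2)+(u_1,f_2).
\end{equation}
In particular,
\begin{equation}\label{mass}
\|u(t)\|_{L^2}^2+2|\Re\lambda|\int_0^t\|u(s)\|_{L^p}^p\,ds=\|u_0\|_{L^2}^2 .
\end{equation}

We denote by $Q$ the positive, radial, exponentially decaying solution of
\begin{equation}\label{gs}
\Delta Q=Q-Q^{\alpha+1}.
\end{equation}
We recall that the kernel of $\Delta-1+(\alpha+1)Q^\alpha$ in $L^2(\R^N)$ contains no nonzero radial function~\cite{Wei,Kwong}. We also need a variant of the Poincar\'e--Miranda theorem.

\begin{lem}\label{PM}
Let $f_1,f_2,f_3$ be continuous real functions on a closed box of $\R^3$. Suppose that for each $j$, on the set where $f_l=0$ for all $l<j$, the function $f_j$ is positive on one of the two faces orthogonal to the $j$-th axis and negative on the other. Then $f_1,f_2,f_3$ have a common zero.
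\end{lem}

\begin{proof}
We may assume that the box is $[-1,1]^3$ and that the prescribed sign of $f_j$ is that of $x_j$. Deform linearly $f_3$ into $x_3$, then $f_2$ into $x_2$, then $f_1$ into $x_1$. No zero appears on the boundary, so the Brouwer degree is $1$.
\end{proof}

\section{Estimates for~\eqref{NLS}}\label{sEst}

\begin{prop}\label{compact}
For every $u_0\in L^2$, the set $\{e^{-it\Delta}u(t);\,t\ge0\}$ is relatively compact in $L^2$.
\end{prop}

\begin{proof}
Let $w(t)=e^{-it\Delta}u(t)$ and $\tau_{h,k}f(x)=e^{ik\cdot x}f(x-h)$ for $h,k\in\R^N$. By Galilean invariance,
\[ \widetilde u(t,x)=e^{i(k\cdot x-t|k|^2)}u(t,x-h-2tk) \]
is a solution, and $e^{-it\Delta}\widetilde u(t)=\tau_{h,k}w(t)$. Since $\|\widetilde u(t)\|_{L^p}=\|u(t)\|_{L^p}$, formula~\eqref{prod} applied to $\widetilde u-u$ and H\"older's inequality give, for $t\ge T$,
\[
\|\tau_{h,k}w(t)-w(t)\|_{L^2}^2\le\|\tau_{h,k}w(T)-w(T)\|_{L^2}^2+8|\lambda|\int_T^\infty\|u(s)\|_{L^p}^p\,ds .
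\]
The last term is independent of $(h,k)$, and it tends to $0$ as $T\to\infty$ by~\eqref{mass}. Since $w([0,T])$ is compact, we deduce that
\begin{equation}\label{equi}
\sup_{t\ge0}\|\tau_{h,k}w(t)-w(t)\|_{L^2}\goto_{(h,k)\to0}0 .
\end{equation}
Let $\pi_R$ be the Gaussian probability measure such that $\int e^{ik\cdot x}d\pi_R(k)=e^{-|x|^2/R^2}$. It concentrates at $0$ as $R\to\infty$. Hence, by~\eqref{equi},
\[
2\int(1-e^{-|x|^2/R^2})|w(t)|^2dx=\int\|\tau_{0,k}w(t)-w(t)\|_{L^2}^2\,d\pi_R(k)\goto_{R\to\infty}0
\]
uniformly in $t$. Together with~\eqref{equi} for $k=0$, this is the Kolmogorov--Riesz compactness criterion (compare~\cite{Pego}).
\end{proof}

The $H^1$ bound in the next proposition, and the use of~\eqref{mass} to obtain it, come from~\cite{KMS}. We give a proof because we also need the space-time estimate.

\begin{prop}\label{H1}
Let $u_0\in H^1$ and $G=|u|^{\frac\alpha2}u$. Then $u\in L^\infty((0,\infty),H^1)$ and $\nabla G\in L^2((0,\infty)\times\R^N)$.
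\end{prop}

\begin{proof}
Since $N\alpha<4$ and $u$ is bounded in $L^2$, the Gagliardo--Nirenberg inequality gives $\|u\|_{L^p}^p\le\eta\|\nabla u\|_{L^2}^2+C_\eta$ for every $\eta>0$. Thus for $C_0$ large,
\[ E=\frac12\|\nabla u\|_{L^2}^2-\frac{\Im\lambda}p\|u\|_{L^p}^p+C_0 \]
is comparable to $1+\|\nabla u\|_{L^2}^2+\|u\|_{L^p}^p$. Let $\theta=\frac{N\alpha}{2p}<1$, and note that $\frac\alpha{1-\theta}\le p$ and $\|G\|_{L^2}^2=\|u\|_{L^p}^p$. The inequalities of H\"older, Gagliardo--Nirenberg and Young yield
\begin{equation}\label{F2}
\begin{split}
\|F(u)\|_{L^2}^2\le\|u\|_{L^p}^\alpha\|G\|_{L^p}^2&\le C\|u\|_{L^p}^\alpha\|\nabla G\|_{L^2}^{2\theta}\|G\|_{L^2}^{2-2\theta}\\
&\le\eta\|\nabla G\|_{L^2}^2+C_\eta E\|u\|_{L^p}^p .
\end{split}
\end{equation}
On bounded time intervals, we have $u,\nabla u\in L^p_{t,x}$, hence $\nabla F(u)\in L^{p'}_{t,x}$ and $\nabla G,F(u)\in L^2_{t,x}$. Mollification in $x$ therefore justifies the identity
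\[ E'=-|\Re\lambda|\,\Re(\nabla F(u),\nabla u)+|\Re\lambda|\,\Im\lambda\,\|F(u)\|_{L^2}^2 . \]
Moreover, $\Re(\nabla F(u),\nabla u)\ge\int|u|^\alpha|\nabla u|^2\ge c\|\nabla G\|_{L^2}^2$. Taking $\eta$ small in~\eqref{F2}, we obtain $E'+c\|\nabla G\|_{L^2}^2\le C\|u\|_{L^p}^pE$. The result follows from~\eqref{mass} and Gronwall's lemma.
\end{proof}

\section{Self-similar profiles}\label{sProf}

Let $\ep>0$, and let $(g,\mu)$ be one of the two pairs $(\gamma,\ep)$ and $(-\frac1\alpha,-\ep)$. We consider the equation
\begin{equation}\label{ode}
\rho W''+\Bigl(\frac N2+i\rho\Bigr)W'=\bigl(\omega+ig-(1+i\mu)|W|^\alpha\bigr)W,\qquad\rho\ge0.
\end{equation}
Suppose $\lambda=i-\ep$. For the first pair, \eqref{ode} says that~\eqref{defU} solves the equation in~\eqref{NLS}. For the second pair, it says the same of
\begin{equation}\label{vss}
t^{-\frac1\alpha+i\omega}\,\overline W\Bigl(\frac{|x|^2}{4t}\Bigr).
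\end{equation}

\begin{prop}\label{profile}
There exists $\ep_0>0$ such that, for $0<\ep<\ep_0$ and for each of the two pairs, there exist $\omega>0$ and a nowhere vanishing solution $W\in C^\infty([0,\infty))$ of~\eqref{ode} satisfying
\begin{gather}
\ep\|W\|_{L^\infty}^\alpha>\sigma,\label{Wsup}\\
|(\log W)^{(j)}(\rho)|\le C_j(1+\rho)^{-j},\qquad j\ge1,\label{Wsym}
\end{gather}
and, as $\rho\to\infty$,
\begin{equation}\label{Winf}
\ep|W(\rho)|^\alpha\sim\begin{cases}g&\text{if }g>0,\\(\alpha\log\rho)^{-1}&\text{if }g=0,\\c\rho^{\alpha g}\text{ for some }c>0&\text{if }g<0.\end{cases}
\end{equation}
\end{prop}

We set $B_0=\int Q^{\alpha+2}/\int Q^2$, and we introduce a parameter $B\in[B_0/2,2B_0]$ and
\begin{equation}\label{param}
\omega=\frac\sigma{\ep B},\qquad\rho_1=\ep^{-3},\qquad\kappa=\alpha g\in[-1,1).
\end{equation}
Note that $g+\frac N4=\mu\omega B$ for both pairs. In the rest of this section $\ep$ is small, and $o(\cdot)$ refers to the limit $\ep\to0$, uniformly in the other parameters. We construct $W$ from infinity inwards.

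\begin{lem}\label{far}
For $0\le\tau\le1$, there exists a bounded holomorphic function $y_\tau$ on $H=\{\Re\rho>\rho_1/2\}$ such that
\begin{equation}\label{Wtau}
W(\rho)=\tau^{\frac1\alpha}\exp\int_{\rho_1}^\rho y_\tau(s)\frac{ds}s
\end{equation}
solves~\eqref{ode} on $[\rho_1,\infty)$, and satisfies~\eqref{Wsym} there and~\eqref{Winf} if $\tau>0$. The number $y_\tau(\rho_1)$ depends continuously on $(\tau,B)$, and
\begin{equation}\label{ydiff}
|y_\tau(\rho_1)-y_0(\rho_1)|\le C\tau
\end{equation}
with $C$ independent of $\ep$. The function $W_0=\exp\int_{\rho_1}^\rho y_0\frac{ds}s$ solves~\eqref{ode} without the nonlinear term, and $W_0^{(m)}(\rho)=O(\rho^{g-m})$ as $\rho\to\infty$, for all $m\ge0$.
\end{lem}

\begin{proof}
In terms of $y=\rho W'/W$ and $q=|W|^\alpha$, equation~\eqref{ode} reads
\begin{equation}\label{ric}
y'+iy=\Gamma:=\omega+ig-(1+i\mu)q-\frac{y^2+(\frac N2-1)y}\rho,\qquad\rho q'=\alpha q\Re y .
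\end{equation}
Let $M\ge1$. Given $y$ holomorphic on $H$ with $|y|\le M\omega$, we define the holomorphic functions
\begin{gather*}
\Lambda(\rho)=\frac{y(\rho)}\rho-\frac{y(\rho_1)}{\rho_1}+\int_{\rho_1}^\rho\Bigl(y^2+\frac N2y\Bigr)\frac{ds}{s^2},\\
P(\rho)=\Bigl(\frac\rho{\rho_1}\Bigr)^\kappa e^{\frac{i\alpha}2(\Lambda(\rho)-\overline{\Lambda(\bar\rho)})},\qquad
q(\rho)=\frac{\tau P(\rho)}{1+\alpha\mu\tau\int_{\rho_1}^\rho P\frac{ds}s}.
\end{gather*}
We integrate along the real segment from $\rho_1$ to $|\rho|$, and then along a circular arc. The constants below are independent of $M$ and $\ep$, provided $\ep$ is small in terms of $M$. We have $|\Lambda|\le CM^2\ep$, and $y\mapsto\Lambda$ has Lipschitz constant $CM\ep^2$ for the sup norm.

Let $I(\rho)=\int|s/\rho_1|^\kappa|ds/s|$ along the same path. If $\kappa<0$, then $I\le C$. If $0\le\kappa<1$, then $\mu=\ep$ and $\Re\int_{\rho_1}^\rho P\frac{ds}s\ge cI-C$. Indeed, for $\Lambda=0$ this follows by explicit integration from $|\arg\rho|<\frac\pi2$, and $\Lambda$ contributes at most $CM^2\ep I$. In all cases the denominator of $q$ has modulus at least $c(1+\ep\tau I)$. Since $|P|\le C(1+I)$, we obtain
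\begin{equation}\label{qbd}
|q|\le C\min\{\omega,\tau|\rho/\rho_1|\}.
\end{equation}
The same bounds show that $\Lambda\mapsto q$ has Lipschitz constant $C\omega$, so that $y\mapsto q$ has Lipschitz constant $CM\ep$. Therefore, for $M$ large and $\ep$ small, the map
\[ y\mapsto-i\int_0^\infty e^{-t}\,\Gamma(\rho+it)\,dt \]
is a contraction of the ball $\{|y|\le M\omega\}$. Its fixed point $y=y_\tau$ satisfies $y'+iy=\Gamma$, by integration by parts. If $\tau>0$, then $q>0$ on the real axis, and there
\[
\frac{\rho q'}q=\alpha\Bigl(g-\mu q-\Im\Bigl[y'+\frac{y^2+(\frac N2-1)y}\rho\Bigr]\Bigr)=\alpha\Re y .
\]
Since $q(\rho_1)=\tau$, the function~\eqref{Wtau} satisfies $|W|^\alpha=q$ and solves~\eqref{ode}. Cauchy's estimates give~\eqref{Wsym}. As $\Lambda$ has a limit at $+\infty$, the formula for $q$ gives~\eqref{Winf}.

Continuity in $(\tau,B)$ follows from Montel's theorem, dominated convergence and the uniqueness of the fixed point. Next, let $d=\sup_H|\rho_1/\rho|\,|y_\tau-y_0|$. By~\eqref{qbd} and $|\rho+it|\le(1+t)|\rho|$, we have $d\le C\tau+C\ep^2d$, which proves~\eqref{ydiff}. Finally, for fixed $\ep$ we have $y_0=g-i\omega+O(|\rho|^{-1})$ on $H$. Hence $W_0=O(|\rho|^g)$ on $H$, and Cauchy's estimates give the last assertion.
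\end{proof}

We extend $W_0$ to $(0,\infty)$ as a solution of the linear equation. The next lemma carries it across the turning point $\rho=4\omega$.

\begin{lem}\label{lin}
The function $W_0$ does not vanish on $[\omega,\rho_1]$, and
\begin{gather}
\frac{W_0'(\omega)}{W_0(\omega)}=-\frac{\sqrt3+i}2+o(1),\label{lin1}\\
|W_0(\rho')|\le e^{o(\omega)}|W_0(\rho)|\quad\text{for }\omega\le\rho\le\rho'\le\rho_1.\label{lin2}
\end{gather}
\end{lem}

\begin{proof}
The derivatives $W_m=W_0^{(m)}$ satisfy
\begin{equation}\label{rec}
\rho W_{m+2}+\Bigl(\frac N2+m+i\rho\Bigr)W_{m+1}=(\omega+i(g-m))W_m .
\end{equation}
It follows that $j_m=\rho^{\frac N2+m}\Im\bigl[(W_{m+1}+\frac i2W_m)\overline{W_m}\bigr]$ satisfies
\begin{equation}\label{flux}
j_m'=\Bigl(g+\frac N4-\frac m2\Bigr)\rho^{\frac N2+m-1}|W_m|^2 .
\end{equation}
Fix a positive integer $m_0>2g+\frac N2$. For $m\ge m_0$, Lemma~\ref{far} shows that $j_m\to0$ at infinity. By~\eqref{rec}, $W_m$ cannot vanish on a half-line. Therefore
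\begin{equation}\label{pos}
j_m(\rho)=\Bigl(\frac m2-g-\frac N4\Bigr)\int_\rho^\infty s^{\frac N2+m-1}|W_m|^2ds>0,\qquad m\ge m_0.
\end{equation}
We write $\eta_m=W_{m+1}/W_m$. By~\eqref{pos}, $W_m\ne0$ and $\Im\eta_m>-\frac12$ for $m\ge m_0$.

We first consider $\rho\ge32\omega$. If $W_{m+1}\ne0$ and $\Im\eta_{m+1}\ge-\frac12$ for some $m<m_0$, then~\eqref{rec} gives $W_m\ne0$ and $|\eta_m|\le4\omega/\rho\le\frac18$. By descending induction, $W_0\ne0$ and $|\eta_0|\le\frac18$. Thus $j_0$ is comparable to $\rho^{\frac N2}|W_0|^2$, and $|j_0'|\le Cj_0/\rho$ by~\eqref{flux}. Hence
\begin{equation}\label{poly}
|W_0(\rho')|\le\omega^C|W_0(\rho)|\quad\text{for }32\omega\le\rho\le\rho'\le\rho_1 .
\end{equation}

Next, consider any sequence along which $\ep\to0$ and $\rho/\omega\to\theta\in[1,32]$. Divide all the $W_m(\rho)$ by $|W_0(\rho)|+|W_1(\rho)|$. By~\eqref{rec} and~\eqref{pos}, along a subsequence they converge to a nonzero sequence $(x_m)$ such that
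\[
\theta(x_{m+2}+ix_{m+1})=x_m,\qquad s_m:=\Im\bigl[(x_{m+1}+\tfrac i2x_m)\overline{x_m}\bigr]\ge0\quad\text{for }m\ge m_0 .
\]
The characteristic roots are $z_\pm=-\frac i2\pm d$, where $d^2=\frac1\theta-\frac14$. We claim that $(x_m)$ is a geometric sequence. If $\theta\ne4$, write $x_m=a_+z_+^m+a_-z_-^m$.
\begin{itemize}
\item If $\theta>4$, take $d=i|d|$. Then $s_m=|d|(|a_+z_+^m|^2-|a_-z_-^m|^2)$ and $|z_-|>|z_+|$, so that $a_-=0$.
\item If $\theta<4$, take $d>0$. Then $s_m=2d\,\Im[a_+\overline{a_-}(z_+\overline{z_-})^m]$. Since $z_+\overline{z_-}$ is not real, its large powers do not all lie in a closed half-plane bounded by a line through $0$. Hence $a_+a_-=0$.
\item If $\theta=4$, then $x_m=(a+a'm)(-\frac i2)^m$ and $4^ms_m=-\frac m2|a'|^2+O(1)$, so that $a'=0$.
\end{itemize}
This proves the claim. Consequently, for small $\ep$, $W_0$ does not vanish on $[\omega,32\omega]$, and uniformly on this interval
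\[ \Bigl(\eta_0+\frac i2\Bigr)^2=\frac\omega\rho-\frac14+o(1),\qquad\eta_{m_0}=\eta_0+o(1). \]
In particular, $\Re\eta_0=o(1)$ on $[4\omega,32\omega]$. By continuity, $\eta_0+\frac i2=\pm(\frac\omega\rho-\frac14)^{\frac12}+o(1)$ on $[\omega,4\omega]$, with a sign independent of $\rho$. The sign $+$ would give $\Re\eta_{m_0}\ge\frac14$ on $[\omega,2\omega]$. Then~\eqref{pos} at $\rho=\omega$ would give $\Im\eta_{m_0}(\omega)+\frac12\ge c\,\omega^{-1}e^{\omega/2}$, which is absurd. So the sign is $-$. This proves~\eqref{lin1}, and shows that $\Re\eta_0\le o(1)$ on $[\omega,32\omega]$. With~\eqref{poly}, we obtain~\eqref{lin2}.
\end{proof}

\begin{lem}\label{ext}
Let $0\le a\le1$ and $\tau^{\frac1\alpha}=ae^{-\omega/2}/|W_0(\omega)|$. Then $\tau\le1$, and~\eqref{Wtau} extends to a solution of~\eqref{ode} on $[\omega,\infty)$, which does not vanish if $a>0$. The values $W(\omega)$ and $W'(\omega)$ are continuous in $(a,B)$, and
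\begin{equation}\label{extdata}
|W(\omega)|=ae^{-\frac\omega2}(1+o(1)),\qquad W'(\omega)=\Bigl(-\frac{\sqrt3+i}2+o(1)\Bigr)W(\omega).
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{lin2}, $\tau|W_0|^\alpha\le e^{-\alpha\omega/2+o(\omega)}$ on $[\omega,\rho_1]$. Since $W_0(\rho_1)=1$, the same bound holds for $\tau$. Suppose $a>0$ and write $W=\tau^{\frac1\alpha}W_0e^\phi$. Then $\phi(\rho_1)=0$, $|\phi'(\rho_1)|\le C\tau$ by~\eqref{ydiff}, and
\[
\bigl(\rho^{\frac N2}e^{i\rho}W_0^2e^\phi\phi'\bigr)'=-(1+i\mu)\rho^{\frac N2-1}e^{i\rho}|W|^\alpha W_0^2e^\phi .
\]
As long as $|\phi|\le1$ on $[\rho,\rho_1]$, integration and~\eqref{lin2} give $|\phi'(\rho)|\le e^{-\alpha\omega/2+o(\omega)}$. Since $\rho_1\le C\omega^3$, a continuity argument shows that $\phi$ exists on $[\omega,\rho_1]$ and that $\phi,\phi'=o(1)$ there. The conclusions follow from~\eqref{lin1} and from continuous dependence for~\eqref{ode}.
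\end{proof}

\begin{proof}[Proof of Proposition~$\ref{profile}$]
We set $r=2\sqrt{\omega\rho}$ and $V(r)=\omega^{-\frac1\alpha}e^{i\rho/2}W(\rho)$. Equation~\eqref{ode} becomes
\begin{equation}\label{eqV}
V''+\frac{N-1}rV'=\Bigl(1-\frac{r^2}{16\omega^2}-|V|^\alpha+i\mu(B-|V|^\alpha)\Bigr)V ,
\end{equation}
and $\rho=\omega$ corresponds to $r=2\omega$. We fix $r_0\ge1$ such that $Q(r_0)^\alpha<\frac15$, and we match an inner and an outer solution at $r_0$.

We begin with the limit problem. For $A$ close to $A_0=Q(0)$, let $R_A$ be, on $[0,r_0]$, the regular radial solution of~\eqref{gs} with $R_A(0)=A$. We extend it continuously to $[r_0,\infty)$ by the solution of~\eqref{gs} which tends to $0$ and satisfies $0<R_A\le R_A(r_0)$. Since $\alpha<4$, the derivative of $z-z^{\alpha+1}$ is bounded below by a positive constant on $[0,5^{-1/\alpha}]$. Hence this extension exists (by sub- and supersolutions) and is unique, and the maximum principle gives $|R_A-Q|\le C|A-A_0|e^{-cr}$.

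As $A\to A_0$, the quotient $(R_A-Q)/(A-A_0)$ therefore converges, in $C^1_{\rm loc}$ on each side of $r_0$. Its limit is the unique continuous, exponentially decaying function $Y$ with $Y(0)=1$ which solves the linearized equation on each side. By the nondegeneracy of $Q$, $Y'$ has a nonzero jump at $r_0$. Thus we can fix a small $\delta_0>0$ such that
\begin{equation}\label{jump}
\mathcal J(A):=R_A'(r_0+)-R_A'(r_0-)\quad\text{has opposite signs at }A=A_0\pm\delta_0 ,
\end{equation}
and such that, for $|A-A_0|\le\delta_0$, we have $R_A>0$, $R_A(r_0)^\alpha<\frac15$ and
\begin{equation}\label{BA}
\frac{B_0}2<B_A:=\frac{\int R_A^{\alpha+2}}{\int R_A^2}<2B_0 .
\end{equation}

Now let $(a,A,B)\in[0,1]\times[A_0-\delta_0,A_0+\delta_0]\times[B_0/2,2B_0]$. Let $\Vi$ be the regular solution of~\eqref{eqV} with $\Vi(0)=A$, so that $\Vi=R_A+o(1)$ in $C^1([0,r_0])$. Let $\Vo$ be the solution on $[r_0,2\omega]$ of~\eqref{eqV}, with $|V|^\alpha$ replaced by $\min\{|V|^\alpha,\frac15\}$, whose data at $2\omega$ are given by Lemma~\ref{ext}. We define continuous real functions of $(a,A,B)$ by
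\[
f_1=|\Vo(r_0)|-|\Vi(r_0)|,\qquad f_2+if_3=\bigl(\overline{\Vo}\Vo'-\overline{\Vi}\Vi'\bigr)(r_0).
\]

Suppose $a>0$ and let $\zeta=\Re(\Vo'/\Vo)$. By~\eqref{extdata}, $\zeta(2\omega)=-\frac{\sqrt3}2+o(1)$. Moreover,
\[ \zeta'\ge\frac34-\frac15-\zeta^2-\frac{N-1}r\zeta , \]
and the right-hand side is positive when $\zeta=-\frac12$. Hence, as $r$ decreases, $\zeta$ remains below $-\frac12$ and $|\Vo|$ increases. Thus
\begin{equation}\label{decay}
0<|\Vo(r)|\le|\Vo(r_0)|e^{-\frac{r-r_0}2},\qquad r_0\le r\le2\omega .
\end{equation}
For $a=1$, this and~\eqref{extdata} give $|\Vo(r_0)|\ge c\,\omega^{-\frac1\alpha}e^{\omega/2}$, so that $f_1>0$. For $a=0$, we have $\Vo=0$, so that $f_1<0$.

Consider next a sequence along which $\ep\to0$, $f_1=0$, and the last two parameters converge to limits which we still denote by $A,B$. By~\eqref{decay}, the truncation is inactive and $|\Vo|\le Ce^{-r/2}$. Integrating~\eqref{eqV} from $2\omega$, we also get $|\Vo'|\le C$. Rotate $\Vo$ so that $\Vo(r_0)>0$. Any $C^1_{\rm loc}$ limit point $R$ of $\Vo$ solves $\Delta R=R-|R|^\alpha R$ on $[r_0,\infty)$, has nonincreasing and exponentially decaying modulus, and satisfies $R(r_0)=R_A(r_0)$. The quantity $r^{N-1}\Im(\overline RR')$ is constant, hence zero. So $R$ is real and positive, and $R=R_A$ by uniqueness. Therefore
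\begin{equation}\label{f2}
f_2\to R_A(r_0)\mathcal J(A).
\end{equation}
Furthermore, \eqref{eqV} implies $(r^{N-1}\Im(\overline VV'))'=\mu(B-|V|^\alpha)|V|^2r^{N-1}$. We integrate this on $(0,r_0)$ and on $(r_0,2\omega)$. The boundary term at $2\omega$ is exponentially small, so by dominated convergence
\begin{equation}\label{f3}
-\frac{r_0^{N-1}}\mu f_3\to(B-B_A)\int_0^\infty R_A^2r^{N-1}dr .
\end{equation}

By~\eqref{jump}, \eqref{BA}, \eqref{f2} and~\eqref{f3}, Lemma~\ref{PM} applies for all small $\ep$. At a common zero of $f_1,f_2,f_3$ we have $a>0$, and a rotation of $\Vi$ has the same Cauchy data at $r_0$ as $\Vo$. This gives a nowhere vanishing solution $V$ of~\eqref{eqV} on $[0,\infty)$. It is a smooth radial function on $\R^N$, hence a smooth function of $r^2$. Thus $W\in C^\infty([0,\infty))$, and Lemma~\ref{far} gives~\eqref{Wsym} and~\eqref{Winf}. Finally, \eqref{f3} shows that every limit point $(A,B)$ of the parameters of these solutions satisfies $B=B_A<\max R_A^\alpha$. Hence $\|V\|_{L^\infty}^\alpha>B$ for small $\ep$, which is~\eqref{Wsup} by~\eqref{param}.
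\end{proof}

\section{Asymptotics for~\eqref{NLS1}}\label{sAs}

In this section we fix $0<\ep<\ep_0$ and $\lambda=i-\ep$. We let $\omega,W$ be given by Proposition~\ref{profile} for $(g,\mu)=(\gamma,\ep)$, so that $\kappa=\alpha\gamma\in(-1,1)$. The function
\[ S(t,x)=t^{-\gamma+i\omega}W\Bigl(\frac{t|x|^2}4\Bigr) \]
is the solution of~\eqref{NLS1} which corresponds to $U$ under~\eqref{pc}.

\begin{prop}\label{glue}
Given integers $n\ge\frac2\alpha$ and $J\ge1$, there exist $T\ge1$ and a solution $v\in C([T,\infty),\Sigma)+C([T,\infty),H^\infty)$ of~\eqref{NLS1} such that $v(T)$ satisfies~\eqref{data}, and
\begin{equation}\label{vasy}
\sup_{|x|\le1}|v(t,x)-S(t,x)|\le Ct^{-J},\qquad t^\gamma\|v(t)\|_{L^\infty}\goto_{t\to\infty}\|W\|_{L^\infty}.
\end{equation}
\end{prop}

A function $e^\psi$ solves~\eqref{NLS1} if and only if $\mathcal E(\psi)=0$, where
\[
\mathcal E(\psi)=t\partial_t\psi-L(\psi)-\lambda t^\kappa e^{\alpha\Re\psi},\qquad L(\psi)=\frac it(\Delta\psi+\nabla\psi\cdot\nabla\psi).
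\]
Write $S=e^\Psi$ with $\Psi$ smooth. Let $\chi\ge0$ be a smooth function such that $\chi=0$ for $|x|\le1$ and $\chi=|x|^{n\alpha}$ for $|x|\ge2$. Our first approximation is obtained by applying to $S$ the flow of $z'=\lambda F(z)$ for the time $\chi(x)/(\alpha\ep)$. That is,
\[ \psi_0=\Psi+\frac\lambda{\alpha\ep}\log(1+X),\qquad X=\chi|S|^\alpha . \]
Then $e^{-\alpha\Re\psi_0}=|S|^{-\alpha}+\chi$. By~\eqref{Winf}, $c(1+\rho)^{-1}\le|W(\rho)|^\alpha\le C$, and $S$ is bounded on $\{t\ge1,\,1\le|x|\le2\}$. Since $n\alpha\ge2$, it follows that for $t\ge1$
\begin{equation}\label{Z0}
ct^{-\frac2\alpha}\la x\ra^{-n}\le|e^{\psi_0}|\le|S|\le Ct^{-\gamma},\qquad|e^{\psi_0}|\le C|x|^{-n}\quad\text{if }|x|\ge1 .
\end{equation}
Using also~\eqref{Wsym}, we obtain $|D^\beta X|\le C_\beta(1+X)|x|^{-|\beta|}$, and
\begin{equation}\label{Dpsi}
|D^\beta\Psi|+|D^\beta\psi_0|\le C_\beta\min\{t^{\frac12},|x|^{-1}\}^{|\beta|},\qquad\beta\ne0 .
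\end{equation}
Let $m=t^\kappa e^{\alpha\Re\psi_0}\le|W(t|x|^2/4)|^\alpha$. By~\eqref{Winf}, we can fix $T_0\ge1$ and $\kappa'<1$ such that
\begin{equation}\label{mbd}
\alpha\ep m\le\kappa'\quad\text{for }t\ge T_0,\ |x|\ge1 .
\end{equation}
For $j\ge1$, let $\mathcal S_j$ be the space of smooth functions $f$ on $[T_0,\infty)\times\R^N$ which vanish for $|x|\le1$ and satisfy $|D^\beta f|\le C_\beta(t|x|^2)^{-j}|x|^{-|\beta|}$ for all spatial derivatives $D^\beta$.

\begin{lem}\label{approx}
For every $j\ge0$, there exists $\psi_j$ such that $\psi_j-\psi_0\in\mathcal S_1$ and $\mathcal E(\psi_j)\in\mathcal S_{j+1}$.
\end{lem}

\begin{proof}
Since $\mathcal E(\Psi)=0$, we have $t\partial_t\Re\Psi=\Re L(\Psi)-\ep t^\kappa|S|^\alpha$. A direct calculation then gives
\[ \mathcal E(\psi_0)=L(\Psi)-L(\psi_0)+\frac\lambda\ep\,\frac X{1+X}\,\Re L(\Psi), \]
which belongs to $\mathcal S_1$ by~\eqref{Dpsi}. Suppose that $\psi_{j-1}$ is constructed, and let $f=\mathcal E(\psi_{j-1})\in\mathcal S_j$. We solve $t\partial_t\phi-\alpha\lambda m\Re\phi=-f$ by setting
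\begin{align*}
\Re\phi(t)&=\int_t^\infty\exp\Bigl(\int_t^s\alpha\ep m(s')\frac{ds'}{s'}\Bigr)\Re f(s)\frac{ds}s,\\
\Im\phi(t)&=\int_t^\infty(\Im f-\alpha m\Re\phi)(s)\frac{ds}s .
\end{align*}
For $|x|\ge1$ we have $|D^\beta m|\le C_\beta|x|^{-|\beta|}$. Hence, by~\eqref{mbd}, the derivative $D^\beta$ of the exponential is bounded by $C_\beta(s/t)^{\kappa'}(1+\log(s/t))^{|\beta|}|x|^{-|\beta|}$. Since $\kappa'<1\le j$, the integrals converge and $\phi\in\mathcal S_j$. With $\psi_j=\psi_{j-1}+\phi$, we have
\[
\mathcal E(\psi_j)=L(\psi_{j-1})-L(\psi_j)-\lambda m\bigl[e^{\alpha\Re(\psi_{j-1}-\psi_0)}(e^{\alpha\Re\phi}-1)-\alpha\Re\phi\bigr].
\]
This belongs to $\mathcal S_{j+1}$, by~\eqref{Dpsi} and because $\psi_{j-1}-\psi_0\in\mathcal S_1$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{glue}$]
Let $k=2(n+J+N)$. Let $j\ge k+\frac2\alpha$ be an integer to be chosen, and set $Z=e^{\psi_j}$. We take $T$ large in terms of $j$. The constants $c,C$ below are \emph{independent of $j$}. Since $\psi_j-\psi_0\in\mathcal S_1$, it follows from~\eqref{Z0} and~\eqref{Dpsi} that for $t\ge T$
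\begin{equation}\label{Zbd}
ct^{-\frac2\alpha}\la x\ra^{-n}\le|Z|\le Ct^{-\gamma},\qquad|D^\beta Z|\le Ct^{\frac{|\beta|}2}|Z|\quad\text{for }|\beta|\le k .
\end{equation}
For $t\ge1$, we consider the norms
\[ \|h\|_t=\sum_{|\beta|+|\beta'|\le k}t^{-\frac{|\beta|}2}\|x^{\beta'}D^\beta h\|_{L^2}, \]
which all define the same Banach space $\Sigma^k$. Commuting $x$ with $e^{i\vartheta\Delta}$ produces the operator $2i\vartheta\nabla$, up to sign. Since $|\frac1s-\frac1t|\le t^{-\frac12}$ for $s\ge t\ge1$, we deduce that
\begin{equation}\label{free}
\|e^{i(\frac1s-\frac1t)\Delta}h\|_t\le C\|h\|_t\le C(s/t)^{\frac k2}\|h\|_s,\qquad s\ge t\ge1 .
\end{equation}
By Sobolev's inequality and~\eqref{Zbd}, for $|\beta|\le\frac k2$,
\begin{equation}\label{sob}
\la x\ra^{n+J}|D^\beta h|\le Ct^{\frac k2}\|h\|_t,\qquad\frac{|D^\beta h|}{|Z|}\le Ct^{\frac k2+\frac2\alpha}\|h\|_t .
\end{equation}

Let $\mathcal B$ be the set of $h\in C([T,\infty),\Sigma^k)$ such that $\sup_{t\ge T}t^j\|h(t)\|_t\le1$, with the distance given by this supremum. For $T$ large, \eqref{sob} shows that $|D^\beta h|\le\frac12|Z|$ for $h\in\mathcal B$ and $|\beta|\le\frac k2$. We claim that
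\begin{equation}\label{lip}
\|F(Z+h_1)-F(Z+h_2)\|_t\le Ct^{-\kappa}\|h_1-h_2\|_t,\qquad h_1,h_2\in\mathcal B .
\end{equation}
Indeed, let $h=h_1-h_2$ and $w=h_2+\theta h$, so that the difference is $\int_0^1dF(Z+w)h\,d\theta$. Since $|Z+w|$ is comparable to $|Z|$, the derivative $D^\beta$ of the integrand, $|\beta|\le k$, is bounded by a sum of terms
\[ C|Z|^\alpha|D^{\beta_0}h|\prod_{l\ge1}\frac{|D^{\beta_l}w_l|}{|Z|},\qquad w_l\in\{Z,w\},\quad\sum_{l\ge0}\beta_l=\beta . \]
Here $|Z|^\alpha\le Ct^{-\kappa}$. Each factor of the product is at most $Ct^{|\beta_l|/2}$, unless $w_l=w$ and $|\beta_l|>\frac k2$. At most one factor is of this last kind, and in that case $|\beta_0|\le\frac k2$. We then estimate $D^{\beta_l}w$ in the weighted $L^2$ norm and $D^{\beta_0}h/Z$ by~\eqref{sob}, and we use $t^{\frac k2+\frac2\alpha}\|w\|_t\le1$. This proves~\eqref{lip}.

The error of $Z$ in~\eqref{NLS1} is $\mathcal R=t^{-1}Z\mathcal E(\psi_j)$. By Lemma~\ref{approx}, \eqref{Z0} and~\eqref{Dpsi}, we have $\|\mathcal R(t)\|_t\le C_jt^{-j-2}$. The function $v=Z+h$ solves~\eqref{NLS1} if $h$ is a fixed point of
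\[
\Phi(h)(t)=\int_t^\infty e^{i(\frac1s-\frac1t)\Delta}\bigl[\mathcal R-\lambda s^{\kappa-1}(F(Z+h)-F(Z))\bigr](s)\,ds .
\]
By~\eqref{free} and~\eqref{lip}, $\Phi$ has Lipschitz constant $C/(j-\frac k2)$ on $\mathcal B$, and $t^j\|\Phi(0)(t)\|_t\le C_j'/T$. We first choose $j$ so that the former is at most $\frac12$, and then $T$ so that the latter is at most $\frac12$. Then $\Phi$ has a fixed point $h\in\mathcal B$.

On bounded time intervals, $|Z|$ is comparable to $\la x\ra^{-n}$ and $D^\beta Z=O(\la x\ra^{-n-|\beta|})$ for all $\beta$. Since $n>\frac N2$, this gives the stated regularity of $v$. With~\eqref{sob} and $|h|\le\frac12|Z|$, it also shows that $v(T)$ satisfies~\eqref{data}. Finally, $Z=S$ for $|x|\le1$, $|Z|\le(1+O(t^{-1}))|S|$ on $\R^N$, and $\|h(t)\|_{L^\infty}\le Ct^{-J-\frac2\alpha}$ by~\eqref{sob}. This proves~\eqref{vasy}.
\end{proof}

\section{Proofs of Theorems~\ref{T1}, \ref{T2} and~\ref{T3}}\label{sPf}

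\begin{proof}[Proof of Theorem~$\ref{T1}$]
Let $w(t)=e^{-it\Delta}u(t)$.

Suppose first that $\alpha\le\frac2N$, and let $\ell=\lim_{t\to\infty}\|u(t)\|_{L^2}$. Denoting by $\mathcal F$ the unitary Fourier transform, we have
\[ |u(t,x)|=(2t)^{-\frac N2}\Bigl|\widetilde w\Bigl(t,\frac x{2t}\Bigr)\Bigr|,\qquad\widetilde w(t)=\mathcal F\bigl(e^{i\frac{|x|^2}{4t}}w(t)\bigr). \]
By Proposition~\ref{compact}, the set $\{\widetilde w(t);\,t\ge1\}$ is relatively compact in $L^2$. If $\ell>0$, there is therefore $R$ such that $\|u(t)\|_{L^2(|x|\le Rt)}\ge\ell/2$ for all $t\ge1$. H\"older's inequality then gives $\|u(t)\|_{L^p}^p\ge ct^{-\frac{N\alpha}2}\ge c/t$, which contradicts~\eqref{mass}. Thus $\ell=0$, and~\eqref{scat} holds with $u_+=0$.

Suppose now that $\alpha>\frac2N$. If $\varphi\in\mathcal S(\R^N)$ and $z=e^{it\Delta}\varphi$, then $\|z(t)\|_{L^p}^p\le C(1+t)^{-\frac{N\alpha}2}$, so that $z\in L^p((0,\infty)\times\R^N)$. By~\eqref{prod} and~\eqref{mass},
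\begin{equation}\label{cook}
\int_0^\infty\Bigl|\frac d{dt}(w(t),\varphi)\Bigr|dt=|\lambda|\int_0^\infty|(F(u),z)|\,dt\le C\|u_0\|_{L^2}^{\frac2{p'}}\|z\|_{L^p_{t,x}} .
\end{equation}
Hence $w(t)$ has a weak limit $u_+$ in $L^2$, and Proposition~\ref{compact} yields~\eqref{scat}.

To prove continuity, let $\widetilde u$ be another solution. By~\eqref{prod} and Young's inequality,
\[
\frac d{dt}\|\widetilde u-z\|_{L^2}^2\le-2|\Re\lambda|\,\|\widetilde u\|_{L^p}^p+2|\lambda|\,\|\widetilde u\|_{L^p}^{p-1}\|z\|_{L^p}\le C\|z\|_{L^p}^p ,
\]
so that
\[ \|\widetilde u_+-\varphi\|_{L^2}^2\le\|e^{-iT\Delta}\widetilde u(T)-\varphi\|_{L^2}^2+C\int_T^\infty\|z\|_{L^p}^p\,dt . \]
We choose $\varphi$ close to $u_+$, then $T$ large, and then $\widetilde u_0$ close to $u_0$. By continuous dependence on $[0,T]$, this makes $\widetilde u_+$ as close to $u_+$ as we wish. In particular, the set where $u_+\ne0$ is open.

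To prove that it is dense, fix $u_0\in L^2$ and a nonzero $\varphi\in\mathcal S(\R^N)$ of arbitrarily small norm. Let $\varphi_\nu=\nu^{\frac N2}\varphi(\nu\,\cdot)$ and $\widetilde u_0=u_0+\varphi_\nu$. As $\nu\to\infty$, we have $\varphi_\nu\rightharpoonup0$ in $L^2$ and $\|e^{it\Delta}\varphi_\nu\|_{L^p_{t,x}}^p=C\nu^{\frac{N\alpha}2-2}\to0$. By~\eqref{cook}, $(\widetilde u_+,\varphi_\nu)\to\|\varphi\|_{L^2}^2$. Thus $\widetilde u_+\ne0$ for large $\nu$.

Finally, let $u_0\in H^1$, with any $0<\alpha<\frac4N$. By Proposition~\ref{H1} and~\eqref{scat}, $u_+\in H^1$ and $w(t)\rightharpoonup u_+$ in $H^1$. Let $\delta_hf=f(\cdot+h)-f$. We have the elementary inequalities
\[ |\delta_hF(u)|\,|\delta_hu|\le C(|u|+|u(\cdot+h)|)^\alpha|\delta_hu|^2\le C|\delta_hG|^2 . \]
Applying~\eqref{prod} to $\delta_hu$ on $(T,\infty)$, we obtain
\[ \|\delta_hu(T)\|_{L^2}^2\le\|\delta_hu_+\|_{L^2}^2+C|h|^2\int_T^\infty\|\nabla G\|_{L^2}^2\,dt . \]
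We divide by $|h|^2$ and let $h\to0$ along each coordinate axis. By Proposition~\ref{H1}, it follows that $\limsup_{T\to\infty}\|\nabla w(T)\|_{L^2}\le\|\nabla u_+\|_{L^2}$. Hence $w(t)\to u_+$ strongly in $H^1$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T2}$]
Multiplying $u$ by $(\Im\lambda)^{\frac1\alpha}$, we may assume that $\lambda=i-\ep$ with $0<\ep<\ep_0$. Let $v$ be given by Proposition~\ref{glue}, and let $\widetilde u$ be defined from $v$ by~\eqref{pc} for $t\ge T$. With $\nu=bT$, we set
\[ u(t,x)=\nu^{\frac1\alpha-i\omega}\,\widetilde u(T+\nu t,\sqrt\nu\,x),\qquad t\ge0 . \]
Then $u\in C([0,\infty),L^2\cap L^p)$, so $u$ is the solution of~\eqref{NLS} given by Proposition~\ref{GWP}. Its initial value is $e^{ib|x|^2/4}v_0$, where $v_0$ is a constant multiple of a dilation of $v(T)$, so that~\eqref{data} holds. Since
\[ \nu^{\frac1\alpha-i\omega}U(T+\nu t,\sqrt\nu\,x)=U\Bigl(t+\frac1b,x\Bigr), \]
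properties~\eqref{close} and~\eqref{limit} follow from~\eqref{vasy} and~\eqref{Wsup}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T3}$]
By Proposition~\ref{GWP} and~\eqref{mass}, there exists $\delta>0$ such that $\|u_0\|_{L^2}=\delta$ implies $\|u(1)\|_{L^2}^2\ge\delta^2-C\delta^p\ge\delta^2/4$. The scaling $\nu^{\frac1\alpha}u(\nu t,\sqrt\nu\,x)$ multiplies the $L^2$ norm by $\nu^\sigma$. Therefore a solution whose norm is $\ell>0$ at some time keeps a norm at least $\ell/2$ for a further time $(\delta/\ell)^{\frac1\sigma}$.

Given $t>0$, let $\ell=\min\{\|u_0\|_{L^2},\delta t^{-\sigma}\}$. If $\|u(t)\|_{L^2}<\ell$, then the norm equals $\ell$ at some time in $[0,t]$. Since $t\le(\delta/\ell)^{\frac1\sigma}$, we obtain~\eqref{lower}.

Now assume~\eqref{weak}, and normalize $\lambda=i-\ep$ as above. Let $W$ be given by Proposition~\ref{profile} for $(g,\mu)=(-\frac1\alpha,-\ep)$, and let $u$ be the function~\eqref{vss} with $t$ replaced by $1+t$. By~\eqref{Winf}, $|u_0|$ is comparable to $\la x\ra^{-\frac2\alpha}$. Since $\frac2\alpha>\frac N2$, \eqref{Wsym} shows that $u_0\in H^\infty(\R^N)$. A change of variables gives $\|u(t)\|_{L^2}=(1+t)^{-\sigma}\|u_0\|_{L^2}$.
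\end{proof}

\end{document}
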